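\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\mX}{{\mathfrak X}}
\newcommand{\mM}{{\mathfrak M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Co}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\ba}{\backslash}
\newcommand{\ov}{\overline}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
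\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title[The spectral side for $\GL_n$]{A short proof of the absolute
convergence of the spectral side of the trace formula for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Speh proved that the spectral side of Arthur's trace formula for
$\GL_n$ over a number field converges absolutely in the trace norm. We deduce
their theorem from Bessel's inequality and the Maass--Selberg relation in rank
one. For residual data that relation is only asymptotic, and we remove its
error term exactly by a finite difference in the truncation parameter. The
intertwining operators are never normalized or factored into local operators.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $F$ be a number field with ring of ad\`eles $\A$, and let $G=\GL_n$ over
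$F$. Arthur's noninvariant trace formula equates a sum of geometric
distributions on $G(\A)^1$ with a sum $\sum_{\chi\in\mX}J_\chi(f)$ over
cuspidal data. In \cite{A4} he expanded each $J_\chi(f)$ in terms of
derivatives of intertwining operators. M\"uller and Speh \cite{MS}, with an
appendix by Lapid, showed that the whole expansion converges absolutely. Our
aim is to give a simpler proof of this fact.

We use Arthur's notation. All Levi and parabolic subgroups contain the diagonal
torus $M_0$, and $\cP(M)$ is the set of parabolic subgroups with Levi component
$M$. For $P\in\cP(M)$ we have the space $\cA^2(P)$ of automorphic forms induced
from the discrete spectrum of $M(\A)^1$, the induced representation
$\rho(P,\lambda)$ on its completion, and the intertwining operators
$M_{Q|P}(w,\lambda)$. We abbreviate $M_{Q|P}(\lambda)=M_{Q|P}(1,\lambda)$ and
$M(P,s)=M_{P|P}(s,0)$. The space $\cA^2(P)$ is the orthogonal sum of subspaces
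$\cA^2_{\chi,\pi}(P)$, indexed by $\chi\in\mX$ and the classes
$\pi\in\Pi(M(\A)^1)$ of irreducible unitary representations. The corresponding
summand of $\rho(P,\lambda)$ is $\rho_{\chi,\pi}(P,\lambda)$. For a Levi
subgroup $L\supset M$ and $\lambda\in i\af_L^*$ put
\begin{equation}\label{0.1}
\mM_L(P,\lambda)=\lim_{\mu\to0}\sum_{Q_1\in\cP(L)}
\frac{M_{Q|P}(\lambda)^{-1}M_{Q|P}(\lambda+\mu)}{\theta_{Q_1}(\mu)} .
\end{equation}
Here $\mu\in i\af_L^*$, the group $Q\in\cP(M)$ is chosen inside $Q_1$, and
$$\theta_{Q_1}(\mu)=\vol\bigl(\af_L^G/\Z(\Delta_{Q_1}^\vee)\bigr)^{-1}
\prod_{\alpha\in\Delta_{Q_1}}\mu(\alpha^\vee).$$
Arthur's expansion involves the finite set of quadruples $(M,L,P,s)$ with
$M\subset L$, $P\in\cP(M)$ and $s\in W^L(\af_M)_{\mathrm{reg}}$, weighted by
$$a_{M,s}=|\cP(M)|^{-1}|W_0^M||W_0|^{-1}|\det(s-1)_{\af_M^L}|^{-1}.$$
The test functions are taken from the space $\Co^1(G(\A)^1)$ of integrable
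rapidly decreasing functions \cite[\S1.3]{Mu4}. The following is Theorem 0.1 of
\cite{MS}. In it $\norm{\cdot}_1$ is the trace norm.

\begin{theo}\label{th0.1}
Let $G=\GL_n$. For every $f\in\Co^1(G(\A)^1)$ we have
$$\sum_{(M,L,P,s)}a_{M,s}\sum_{\chi\in\mX}\ \sum_{\pi\in\Pi(M(\A)^1)}
\int_{i\af_L^*/i\af_G^*}
\norm{\mM_L(P,\lambda)M(P,s)\rho_{\chi,\pi}(P,\lambda,f)}_1\,d\lambda<\infty.$$
\end{theo}

We use only two properties of $f$: it is bi-invariant under an open compact
subgroup $K_f$ of $G(\A_f)$, and all its Archimedean derivatives $D*f$ are
integrable. It need not be finite under a maximal compact subgroup.

There are two earlier proofs. Both write an intertwining operator as a scalar
normalizing factor times a product of normalized local operators. Both control
the scalar by M\"uller's estimate in \cite{Mu4}, which rests on his study of
the poles and the order of growth of intertwining operators \cite{Mu1},
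\cite{Mu3}. Both also use his solution of the trace class conjecture
\cite{Mu1}, \cite{Mu2}. In \cite{MS}, all derivatives of the local operators
are then bounded by means of estimates towards the Ramanujan conjecture. Finis,
Lapid and M\"uller \cite{FLM} avoid these estimates and treat every reductive
group. They use a combinatorial identity \cite{FL}, \cite{FLM} that expresses
$\mM_L(P,\lambda)$ through first derivatives in linearly independent
directions, and they bound the degrees of the local operators as rational
functions. M\"uller and Wakatsuki \cite{MWa} have recently carried that proof
over to the twisted trace formula.

We take from \cite{FLM} the idea of reducing to first derivatives. The
inequality we need, Proposition \ref{p2.2}, is a consequence of their identity.
We derive it directly from a one-step recursion, the analogue of cutting a
polytope into pyramids over its facets. The analogy with volume formulas is
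that of \cite{A2} and \cite{FL}, and we claim only the brevity of the
derivation.

What is left is a statement in rank at most one. Fix $K_f$. Let $V_X(P)$ be the
span of the $K_f$-invariant eigenvectors in $\cA^2(P)$, with eigenvalue at most
$X$, of the Laplace operator defined in \S\ref{s1.3}. Write $\norm{\cdot}_X$
for the operator norm on $V_X(P)$. For a root $\alpha$ put
$u_\alpha=\alpha/\norm{\alpha}$.

\begin{prop}\label{p0.2}
There are $C,N>0$ such that the following holds for all $X\ge1$.

1) For every parabolic subgroup $P$ we have $\dim V_X(P)\le CX^N$.

2) If $P,Q\in\cP(M)$ are adjacent along $\alpha$, then
$$\int_{-X}^X\Bigl\lVert\frac{d}{dt}M_{Q|P}(itu_\alpha)\Bigr\rVert_X\,dt
\le CX^N.$$
\end{prop}

Part 1) is M\"uller's trace class theorem for $\GL_n$, and part 2) takes the
place of all the estimates for normalizing factors and local operators. We
prove both by one argument. Bessel's inequality bounds the norms
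$\norm{\Lambda^TE(\phi,\lambda)}^2$ of truncated Eisenstein series on average.
As $T\to\infty$, such a norm is asymptotic to $\norm{\phi}^2$ in rank zero, and
to an expression containing the logarithmic derivative of the intertwining
operator in rank one. The difficulty is that Arthur's bound for the error is
not uniform over the spectrum. However, along a suitable progression
$T,2T,3T,\dots$ the errors satisfy a linear recurrence of bounded order whose
characteristic roots have modulus at most $1/e$. A linear combination with
bounded coefficients therefore cancels them (Lemma \ref{l3.2}).

For $\mathrm{SL}_2$, the combination of Bessel's inequality with the
Maass--Selberg relation is classical; see \cite[Chapters 7 and 10]{Iw}.
Langlands \cite{La} used truncation and the trace formula in a similar spirit
to count rank one residues. The expansion of the truncated inner product in
exponentials of $T$ is due to Arthur \cite{A3}. Chaudouard \cite{Ch} made it
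explicit for $\GL_n$ and used it in the direction opposite to ours, to bound
Eisenstein series by intertwining operators. The step that appears to be new is
the finite difference, with the uniformity that it gives.

The results on automorphic forms that we quote are stated as (A)--(D) in
section 1. The first three already underlie Arthur's expansion. The fourth is
the description of the discrete spectrum by M{\oe}glin and Waldspurger
\cite{MW}, a deep theorem which is used in \cite{MS} but not in \cite{FLM}. We
need from it only that the residues are taken at half-integral points. No
result of \cite{MS}, \cite{FL}, \cite{FLM} or \cite{Mu1}--\cite{Mu4} is used.

Section 2 contains the reduction to first derivatives, and section 3 the two
lemmas on truncated Eisenstein series. Proposition \ref{p0.2} and Theorem
\ref{th0.1} are proved in section 4.

\section{Preliminaries}

\subsection{}
From now on $G$ may be any Levi subgroup of $\GL_n$. Put
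$[G]=G(F)\ba G(\A)^1$. Standard parabolic subgroups are those containing a
minimal parabolic subgroup $P_0$ of $G$, which we are free to choose. Let
$\bK=\bK_\infty\bK_f$ be the standard maximal compact subgroup of $G(\A)$, with
measure one. After shrinking $K_f$ we may assume that it is normal in $\bK_f$.
For a Levi subgroup we use the intersections of these groups with it. The
letters $C$ and $N$ denote constants that depend only on $G$, $F$ and $K_f$.
They may change from line to line.

We identify $\af_0^*$ with Euclidean $\R^n$, so that $\lambda$ corresponds to
the character $\prod|t_i|^{\lambda_i}$ of $M_0(\A)$, and we identify $\af_0$
with $\R^n$ by duality. The Weyl group $W_0$ acts by permutations and is
represented by permutation matrices. Subspaces of $\af_0$ carry Euclidean
measure, and the other measures are normalized as in \cite{A4}.

\subsection{}
Let $P\in\cP(M)$. The elements of $\cA^2(P)$ are the $\bK$-finite automorphic
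forms $\phi$ on $A_M^\infty N_P(\A)M(F)\ba G(\A)$ for which
$\norm{\phi}^2=\int_\bK\int_{[M]}|\phi(mk)|^2\,dm\,dk$ is finite. Here
$A_M^\infty$ consists of the matrices that are positive real scalars in each
block of $M$. The Eisenstein series $E(\phi,\lambda)$ is the continuation of
$$E(x,\phi,\lambda)=\sum_{\gamma\in P(F)\ba G(F)}\phi(\gamma x)
e^{(\lambda+\rho_P)(H_P(\gamma x))}.$$
We need the following results of Langlands; see \cite[Theorem 7.2]{A5}.

\noindent{\bf (A)} {\it The functions $E(\phi,\lambda)$ and
$M_{Q|P}(w,\lambda)\phi$ are holomorphic at imaginary $\lambda$. There
$E(\cdot,\lambda)$ intertwines $\rho(P,\lambda)$ with right translation, and
$M_{Q|P}(w,\lambda)$ is a unitary equivalence of $\rho(P,\lambda)$ with
$\rho(Q,w\lambda)$. We have
$M_{Q'|P}(\lambda)=M_{Q'|Q}(\lambda)M_{Q|P}(\lambda)$. If $h$ is a continuous
function on a closed ball in $i(\af_P^G)^*$ with values in a
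finite-dimensional subspace of $\cA^2(P)$, then
$E_h=\int E(h(\lambda),\lambda)\,d\lambda$ satisfies
$\norm{E_h}_{L^2([G])}\le C\norm{h}_{L^2}$.}

Suppose that $P,Q\in\cP(M)$ lie in a parabolic subgroup $S$ with Levi component
$H$. For $k\in\bK$ let $\phi_k$ be the function $y\mapsto\phi(yk)$ on $H(\A)$.
The definitions of the norm and of the intertwining integral give
\begin{equation}\label{1.1}
\norm{\phi}^2=\int_\bK\norm{\phi_k}^2\,dk,\qquad
(M_{Q|P}(\lambda)\phi)_k=M_{Q\cap H|P\cap H}(\lambda)\phi_k ,
\end{equation}
and show that $M_{Q|P}(\lambda)$ is invariant under translation of $\lambda$ by
$i\af_S^*$.

We call $P$ and $Q$ adjacent along $\alpha$ if $\alpha$ is the only root of $P$
that is not a root of $Q$. In that case we can choose $S$ with
$(\af_M^S)^*=\R\alpha$. Then $P\cap H$ and $Q\cap H$ are opposite maximal
parabolic subgroups of $H$, and $M_{Q|P}(\lambda)$ depends only on
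$\langle\lambda,\alpha\rangle$.

\subsection{}\label{s1.3}
Let $\gf$ be the Lie algebra of $G(F_\infty)\cap G(\A)^1$ and $\cU(\gf)$ its
enveloping algebra. The invariant form $[F:\Q]\tr_{F_\infty/\R}\tr(ZZ')$
induces the chosen norm on $\af_0$. Let $\Omega_G$ be the associated Casimir
element of $\gf$, and $\Omega_\bK$ that of $\bK_\infty$, which is nonnegative.
Put
$$\Delta=1-\Omega_G+2\Omega_\bK=1-\sum_iZ_i^2,$$
where $(Z_i)$ is an orthonormal basis of $\gf$ adapted to the Cartan
decomposition. In any unitary representation we have
$\Delta\ge1+\Omega_\bK\ge1$.

The space $\cA^2(P)$ is the orthogonal sum of its components of type
$(\pi,\tau)$, where $\pi\in\Pi(M(\A)^1)$ and $\tau$ is a $\bK_\infty$-type. Let
$\lambda\in i(\af_P^G)^*$. By the usual formula for the Casimir eigenvalue of
an induced representation, $\rho(P,\lambda,\Delta)$ acts on such a component by
the scalar
\begin{equation}\label{1.2}
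1+\norm{\lambda}^2+\norm{\rho_P}^2-\pi(\Omega_M)+2\tau(\Omega_\bK).
\end{equation}
We define $V_X(P)$ as the space of $K_f$-invariants in the sum of those
components for which (\ref{1.2}) is at most $X$ at $\lambda=0$. By (A) and
(\ref{1.2}), $M_{Q|P}(w,\lambda)$ maps $V_X(P)$ unitarily onto $V_X(Q)$ for
imaginary $\lambda$. In the situation of (\ref{1.1}),
\begin{equation}\label{1.3}
\phi\in V_X(P)\quad\Longrightarrow\quad\phi_k\in V_X(P\cap H),
\end{equation}
the second space being formed in $H$. Indeed, $\phi_k$ is invariant under
$K_f\cap H(\A_f)$ because $K_f$ is normal. Moreover
$\norm{\rho_{P\cap H}}\le\norm{\rho_P}$, and the Casimir eigenvalues in the
restriction of $\tau$ to $\bK_\infty\cap H(F_\infty)$ are at most
$\tau(\Omega_\bK)$. So (\ref{1.2}) does not increase.

\subsection{}
Let $\Lambda^T$ be Arthur's truncation operator, for sufficiently regular
$T\in\af_0$, and let $\norm{x}$ be a height on $G(\A)^1$. The next statement is
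contained in \cite[Lemma 1.4]{A1}; see also \cite[Proposition 13.2]{A5}.

\noindent{\bf (B)} {\it Given $T$, $r>0$ and an open compact subgroup of
$G(\A_f)$, there are finitely many $D_i\in\cU(\gf)$ such that
$$\sup_x|\Lambda^T\Phi(x)|\le\sum_i\sup_x\,\norm{x}^{-r}|D_i\Phi(x)|$$
for all smooth functions $\Phi$ on $[G]$ invariant under that subgroup.}

For standard $P,P'$ and $\phi\in\cA^2(P)$, $\phi'\in\cA^2(P')$ put
\begin{align}
\Omega^T(\lambda,\lambda';\phi,\phi')
&=\bigl(\Lambda^TE(\phi,\lambda),\Lambda^TE(\phi',\lambda')\bigr)_{L^2([G])},
\notag\\
\omega^T(\lambda,\lambda';\phi,\phi')
&=\sum_{Q,w,w'}
\frac{e^{(w\lambda+w'\ov{\lambda'})(T)}}{\theta_Q(w\lambda+w'\ov{\lambda'})}
\bigl(M_{Q|P}(w,\lambda)\phi,M_{Q|P'}(w',\lambda')\phi'\bigr).\label{1.4}
\end{align}
The sum is over standard $Q$, $w\in W(\af_P,\af_Q)$ and
$w'\in W(\af_{P'},\af_Q)$. The Maass--Selberg relations are as follows. The
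first assertion is due to Langlands (see \cite[\S4]{A1} or
\cite[Proposition 15.3]{A5}), and the second to Arthur \cite[\S9]{A3}.

\noindent{\bf (C)} {\it If $\phi$ and $\phi'$ are cuspidal, then
$\Omega^T=\omega^T$ as meromorphic functions of
$\lambda\in(\af_P^G)^*_\C$ and $\ov{\lambda'}\in(\af_{P'}^G)^*_\C$. For any
fixed $\phi$ and $\phi'$, the function $\omega^T$ is regular at imaginary
$(\lambda,\lambda')$, and there $\Omega^T-\omega^T\to0$ as $T\to\infty$ along a
ray in the open positive chamber.}

\subsection{}
For standard $B\subset P$ and $\psi\in\cA^2(B)$, let $E^P(\psi,\xi)$,
$\xi\in(\af_B^P)^*_\C$, be the partial Eisenstein series. It is summed over
$B(F)\ba P(F)$ and formed with $\rho_B-\rho_P$ in place of $\rho_B$. Consider
the finite set
$$\cN=\tfrac12\Z^n\cap[-n,n]^n .$$
The main theorem of \cite{MW}, applied to each block of $M_P$, gives the
following.

\noindent{\bf (D)} {\it The space $\cA^2(P)$ is spanned by forms $\phi$ with
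this property. There are a standard $B\subset P$, a cuspidal
$\psi\in\cA^2(B)$, a point $\nu\in\cN\cap(\af_B^P)^*$ and a polynomial $p$ such
that $p(\xi)E^P(\psi,\xi)$ is holomorphic at $\xi=\nu$ with value $\phi$.}

Explicitly, if $B$ divides a block of $M_P$ into $l$ equal parts, then $\nu$
takes the values $\frac{l-1}2,\frac{l-3}2,\dots,\frac{1-l}2$ on these parts,
and the block contributes $\prod_{i<l}(\xi_i-\xi_{i+1}-1)$ to $p$.

Extend $p$ to $(\af_B^G)^*_\C$ by orthogonal projection. Then for almost all
$\lambda\in i(\af_P^G)^*$,
\begin{equation}\label{1.5}
\Lambda^TE(\phi,\lambda)=\lim_{\xi\to\nu+\lambda}p(\xi)\Lambda^TE(\psi,\xi)
\qquad\text{in }L^2([G]).
\end{equation}
To see this, recall that Eisenstein series are meromorphic with values in the
functions of uniform moderate growth, and that their poles lie on a locally
finite set of hyperplanes \cite[Theorem 2.3]{BL}. If
$\lambda\in(\af_P^G)^*_\C$ has sufficiently positive real part, summation in
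stages shows that $p(\xi)E(\psi,\xi)$ is holomorphic at $\nu+\lambda$ with
value $E(\phi,\lambda)$. Hence none of its polar hyperplanes contains
$\nu+(\af_P^G)^*_\C$, and by continuation the same statement holds for almost
all imaginary $\lambda$. Now (B) gives (\ref{1.5}).

\section{Reduction to first derivatives}

Fix $M\subset L$ and $\lambda\in i\af_L^*$. Let $S$ be a parabolic subgroup
containing $L$, and let $P\in\cP(M)$ lie in $S$. For $\mu\in i\af_L^*$ put
$$\mM^S(P;\mu)=\sum_{Q_1\in\cP(L),\ Q_1\subset S}
\frac{M_{Q|P}(\lambda)^{-1}M_{Q|P}(\lambda+\mu)}{\theta^S_{Q_1}(\mu)},$$
where $Q$ is as in (\ref{0.1}), and $\theta^S_{Q_1}$ is defined like
$\theta_{Q_1}$, with $\af_L^S$ and the set $\Delta_{Q_1}^S$ of simple roots in
$M_S$. The numerators of two adjacent terms agree on the common wall, so the
poles cancel and the sum is smooth in $\mu$ \cite[Lemma 6.2]{A2}. It is
invariant under translation of $\mu$ by $i\af_S^*$, since every term is. We
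have $\mM^G(P;0)=\mM_L(P,\lambda)$, and $\mM^S(P;0)=1$ if $S\in\cP(L)$.

Let $R$ run over the parabolic subgroups with $L\subset R\subset S$ and
$\dim\af_R^S=1$. For each of them choose $P_R\in\cP(M)$ inside $R$, and let
$u_R\in(\af_R^S)^*$ be the unit vector in the direction of the root in
$\Delta_R^S$. We write $\partial_u$ for the complex derivative in the direction
$u$.

\begin{lem}\label{l2.1}
If $m=\dim\af_L^S\ge1$, then
$$m\,\mM^S(P;0)=\sum_RM_{P_R|P}(\lambda)^{-1}\,\mM^R(P_R;0)\,
\partial_{u_R}M_{P_R|P}(\lambda).$$
\end{lem}

\begin{proof}
Fix $Q_1\subset S$, and let $(\varpi_\alpha)$ be the basis of $(\af_L^S)^*$
dual to the coroots $\alpha^\vee$, $\alpha\in\Delta_{Q_1}^S$. The groups
$R\supset Q_1$ correspond to these $\alpha$ by
$\Delta_{Q_1}^R=\Delta_{Q_1}^S\setminus\{\alpha\}$, and
$u_R=u_R(\alpha^\vee)\varpi_\alpha$. The number $u_R(\alpha^\vee)$ is the
distance from $\alpha^\vee$ to $\af_L^R$, so it is the ratio of the covolumes
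in $\theta^S_{Q_1}$ and $\theta^R_{Q_1}$. Thus
$\mu(\alpha^\vee)\varpi_\alpha/\theta^S_{Q_1}(\mu)=u_R/\theta^R_{Q_1}(\mu)$.
Summing over $\alpha$ we get, for every $e\in(\af_L^S)^*$,
$$\frac{\langle\mu,e\rangle}{\theta^S_{Q_1}(\mu)}
=\sum_{R\supset Q_1}\frac{\langle u_R,e\rangle}{\theta^R_{Q_1}(\mu)}.$$
Multiply by $M_{Q|P}(\lambda)^{-1}M_{Q|P}(\lambda+\mu)$, sum over $Q_1$, and
use $M_{Q|P}=M_{Q|P_R}M_{P_R|P}$. This gives
$$\langle\mu,e\rangle\,\mM^S(P;\mu)=\sum_R\langle u_R,e\rangle\,
M_{P_R|P}(\lambda)^{-1}\,\mM^R(P_R;\mu)\,M_{P_R|P}(\lambda+\mu).$$
Apply $\partial_e$ at $\mu=0$ and let $e$ run over an orthonormal basis of
$(\af_L^S)^*$. The left sides add up to $m\,\mM^S(P;0)$. On the right, the term
of $R$ is differentiated in the direction $u_R\in\af_R^*$, along which
$\mM^R(P_R;\mu)$ is constant.
\end{proof}

For a root $\beta$ of $(G,A_M)$ and $t\in\R$ put
$$d_{\beta,X}(t)=\max_{Q,Q'}
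\Bigl\lVert\frac{d}{dt}M_{Q'|Q}(itu_\beta)\Bigr\rVert_X,$$
the maximum being over the pairs in $\cP(M)$ adjacent along $\beta$. It is
finite by part 1) of Proposition \ref{p0.2}, whose proof does not use this
section.

\begin{prop}\label{p2.2}
For all $X\ge1$ and $\lambda\in i\af_L^*$ we have
$$\norm{\mM^S(P;0)}_X\le C\sum_{(\beta_1,\dots,\beta_m)}\ \prod_{j=1}^m
d_{\beta_j,X}\bigl(-i\langle\lambda,u_{\beta_j}\rangle\bigr),$$
where the sum is over the $m$-tuples of roots of $(M_S,A_M)$ whose projections
to $\af_L^*$ form a basis of $(\af_L^S)^*$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Join $P$ to $P_R$ by a
chain of adjacent parabolic subgroups inside $S$, and factor
$M_{P_R|P}(\lambda)$ accordingly. The factors are unitary and respect the
spaces $V_X$. A factor belonging to the root $\beta$ is constant in the
direction $u_R$ if $\langle\beta,u_R\rangle=0$. By Leibniz's rule,
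$$\norm{\partial_{u_R}M_{P_R|P}(\lambda)}_X\le
C\sum_{\langle\beta,u_R\rangle\ne0}
d_{\beta,X}\bigl(-i\langle\lambda,u_\beta\rangle\bigr),$$
where $\beta$ runs over roots of $(M_S,A_M)$. The orthogonal complement of
$u_R$ in $(\af_L^S)^*$ is $(\af_L^R)^*$. Hence the projection of such a $\beta$
completes any basis of $(\af_L^R)^*$ to a basis of $(\af_L^S)^*$. The claim now
follows from Lemma \ref{l2.1} and the induction hypothesis for $R$.
\end{proof}

\section{Estimation of truncated Eisenstein series}

In this section $P$ is standard and $\lambda\in i(\af_P^G)^*$. If $P=G$, then
$E(\phi,0)=\phi$, and an integral over $\lambda$ means evaluation at $0$. The
first lemma is Bessel's inequality; compare \cite[\S3]{A1}.

\begin{lem}\label{l3.1}
For each sufficiently regular $T$ there are $C_T,N_T>0$ such that
$$\int_{\norm{\lambda}\le X}\ \sum_{\phi\in\cB}
\norm{\Lambda^TE(\phi,\lambda)}^2\,d\lambda\le C_TX^{N_T}$$
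for all $X\ge1$ and all finite orthonormal sets $\cB\subset V_X(P)$.
\end{lem}

\begin{proof}
Let $\Phi$ be a smooth $K_f$-invariant function on $[G]$ with all derivatives
in $L^2$. Fix a compact neighbourhood $U$ of $1$ in $G(\A)^1$ with $UK_f=U$.
The fibres of $xU\to[G]$ have at most $\#(G(F)\cap xUU^{-1}x^{-1})$ elements,
and this number grows at most polynomially in $\norm{x}$. Sobolev's inequality
on $xU$ therefore gives
$|\Phi(x)|\le\norm{x}^r\sum_D\norm{D\Phi}_{L^2}$, for a fixed $r$ and a fixed
finite set of $D\in\cU(\gf)$. In any unitary representation, each
$\norm{D\Phi}$ is bounded by a constant times $\norm{\Delta^k\Phi}$ once
$2k\ge\deg D$ \cite[\S6]{Ne}. Applying these two facts to the functions
$D_i\Phi$ in (B), we find $k$ and $c$, independent of $\Phi$, with
\begin{equation}\label{3.1}
\sup_x|\Lambda^T\Phi(x)|\le c\,\norm{\Delta^k\Phi}_{L^2}.
\end{equation}

Now fix $x$, and for $\norm{\lambda}\le X$ put
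$h(\lambda)=\sum_{\phi\in\cB}\ov{\Lambda^TE(x,\phi,\lambda)}\,\phi$. For
$D\in\cU(\gf)$, the function $DE_h$ is the wave packet of
$\rho(P,\lambda,D)h(\lambda)$, so it lies in $L^2$ by (A). By (\ref{1.2}) we
have $\norm{\Delta^kE_h}_{L^2}\le C(X+X^2)^k\norm{h}_{L^2}$. The value of a
truncated function at $x$ is a finite sum of integrals over compact sets, so
$\Lambda^T$ commutes with the integral over $\lambda$. Thus (\ref{3.1}) gives
$$\norm{h}_{L^2}^2=\Lambda^TE_h(x)\le cC(2X^2)^k\norm{h}_{L^2}.$$
Hence
$$\int_{\norm{\lambda}\le X}\sum_{\phi\in\cB}
|\Lambda^TE(x,\phi,\lambda)|^2\,d\lambda=\norm{h}^2_{L^2}
\le(cC)^2(2X^2)^{2k}$$
for every $x$. Integrate over $[G]$, which has finite volume.
\end{proof}

From now on we fix a sufficiently regular $T\in2\Z^n$ and put
$d=|\cN|^2|W_0|^2$. The next lemma is the key step.

\begin{lem}\label{l3.2}
For every $\lambda\in i(\af_P^G)^*$ there are $c_1,\dots,c_{d+1}\in\C$ with
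$\sum c_j=1$ and $\sum|c_j|\le3^d$ such that for all $\phi\in\cA^2(P)$
$$\sum_{j=1}^{d+1}c_j\,\omega^{jT}(\lambda,\lambda;\phi,\phi)
=\sum_{j=1}^{d+1}c_j\,\norm{\Lambda^{jT}E(\phi,\lambda)}^2 .$$
\end{lem}

\begin{proof}
Let polynomials in $z$ act on sequences $(a_j)_{j\ge1}$, with $z$ acting as the
shift $(a_j)\mapsto(a_{j+1})$. For $\xi,\xi'\in\C^n$ put
$$q(z;\xi,\xi')=\prod_{w,w'\in W_0}\bigl(z-e^{(w\xi+w'\ov{\xi'})(T)}\bigr),
\qquad
q_\lambda(z)=\prod_{\nu,\nu'\in\cN}q(z;\nu+\lambda,\nu'+\lambda).$$
The polynomial $q_\lambda$ has degree $d$. Its roots have moduli
$e^{(w\nu+w'\nu')(T)}$. These are integral powers of $e$, because
$\nu,\nu'\in\frac12\Z^n$ and $T\in2\Z^n$.

For $\xi,\xi'$ in general position, (\ref{1.4}) shows that $q(z;\xi,\xi')$
annihilates every sequence $\omega^{jT}(\xi,\xi';\cdot,\cdot)$. Letting $\xi$
and $\xi'$ tend to $\lambda$, we see that $q_\lambda$ annihilates
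$\omega^{jT}(\lambda,\lambda;\phi,\phi')$ for all $\phi,\phi'\in\cA^2(P)$.

We claim that it also annihilates $\Omega^{jT}(\lambda,\lambda;\phi,\phi')$. By
sesquilinearity we may assume that $\phi$ and $\phi'$ come from data
$(\psi,\nu,p)$ and $(\psi',\nu',p')$ as in (D). By continuity in $\lambda$ we
may assume that (\ref{1.5}) holds for both. By the cuspidal case of (C), the
polynomial $q(z;\xi,\xi')$ annihilates
$$p(\xi)\,\ov{p'(\xi')}\;\Omega^{jT}(\xi,\xi';\psi,\psi')$$
for $\xi,\xi'$ in general position. The claim follows on letting
$\xi\to\nu+\lambda$ and $\xi'\to\nu'+\lambda$.

Thus $q_\lambda$ annihilates the sequence
$r_j=(\Omega^{jT}-\omega^{jT})(\lambda,\lambda;\phi,\phi)$, which tends to zero
by (C). A null sequence annihilated by $z-\zeta$ with $|\zeta|\ge1$ is zero.
So these factors can be removed from $q_\lambda$ one at a time, and $(r_j)$ is
annihilated by the product $b(z)$ of the remaining factors. This product does
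not depend on $\phi$. Its roots satisfy $|\zeta|<1$, hence $|\zeta|\le1/e$.
Define $c_j$ by $b(z)/b(1)=\sum_jc_jz^{j-1}$. Then $\sum c_jr_j=0$,
$\sum c_j=1$ and
\[
\sum_j|c_j|\le\prod_\zeta\frac{1+|\zeta|}{1-|\zeta|}\le3^d. \qedhere
\]
\end{proof}

\section{Proof of the main results}

For a self-associate maximal parabolic subgroup, the Maass--Selberg relation
contains an oscillating term with denominator $t$. The following elementary
lemma disposes of it.

\begin{lem}\label{l4.1}
Let $U(t)$, $|t|\le X$, be a smooth family of unitary operators on a Hilbert
space of finite dimension $v$. Put $A=iU^{-1}U'$ and $Y=(U-U^{-1})/2i$. Then
$$\int_{-X}^X\norm{U'}\,dt\le2\pi v+(v+1)\int_{-X}^X\norm{A-Y/t}\,dt .$$
\end{lem}

\begin{proof}
For a smooth function $g$ on $\R/2\pi\Z$, let $g[U]$ act by $g(\vartheta)$ on
the $e^{i\vartheta}$-eigenspace of $U$. Thus $Y=\sin[U]$. We have
$$\frac{d}{dt}\tr g[U]=-\tr(g'[U]A).$$
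This is clear for $g(\vartheta)=e^{il\vartheta}$, and follows in general by
Fourier expansion. For $\delta>0$ take
$g(\vartheta)=\int_0^\vartheta(\delta+\sin^2y)^{-1/2}\sin y\,dy$. This function
is periodic, $0\le g\le\pi$ and $|g'|\le1$. Hence for $t>0$
$$0\le\frac{\tr(g'[U]Y)}{t}\le-\frac{d}{dt}\tr g[U]+v\norm{A-Y/t}.$$
As $\delta$ decreases to $0$, $\tr(g'[U]Y)$ increases to
$\norm{Y}_1\ge\norm{Y}$. By integration and monotone convergence,
$$\int_0^X\norm{Y/t}\,dt\le\pi v+v\int_0^X\norm{A-Y/t}\,dt.$$
Replacing $U(t)$ by $U(-t)$ gives the same bound on $[-X,0]$. Finally
$\norm{U'}=\norm{A}\le\norm{A-Y/t}+\norm{Y/t}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p0.2}]
1) First let $P=G$. Then $\omega^{jT}(0,0;\phi,\phi)=\norm{\phi}^2$, and Lemma
\ref{l3.2} gives
$$\norm{\phi}^2\le3^d\sum_{j=1}^{d+1}\norm{\Lambda^{jT}\phi}^2 .$$
Sum this over a finite orthonormal set $\cB\subset V_X(G)$. Lemma \ref{l3.1}
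shows that $\#\cB\le CX^N$.

Now let $P\in\cP(M)$ be arbitrary. By (\ref{1.1}) and (\ref{1.3}) with $H=M$, a
form $\phi\in V_X(P)$ is determined by the function $k\mapsto\phi_k$ from
$\bK/K_f$ to $V_X(M)$. The $\bK_\infty$-types of this function satisfy
$\tau(\Omega_\bK)\le X$. Hence
$$\dim V_X(P)\le\dim V_X(M)\cdot[\bK_f:K_f]
\sum_{\tau(\Omega_\bK)\le X}(\dim\tau)^2 .$$
The first factor is polynomially bounded by the case just treated, applied to
$M$. So is the sum, by Weyl's dimension formula.

2) By (\ref{1.1}) and (\ref{1.3}), the integrand is at most the corresponding
integrand for the Levi subgroup $H$ with $(\af_M^H)^*=\R\alpha$. We may
therefore assume that $P$ is maximal and $Q=\ov P$. Choose $P_0$ inside $P$.

There are two pairs consisting of a standard group $P_1$ and an element of
$W(\af_P,\af_{P_1})$. One is $(P,1)$. Call the other $(P',w)$. Then
$wu_\alpha=-u_{\alpha'}$, where $\alpha'$ is the root of $P'$. Put
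$U(t)=M_{P'|P}(w,itu_\alpha)$, restricted to $V_X(P)$. This operator is
$M_{\ov P|P}(itu_\alpha)$ followed by left translation by a permutation matrix,
which is unitary and independent of $t$. So we must bound
$\int_{-X}^X\norm{U'}\,dt$.

Put $a=u_\alpha(T)$ and $a'=u_{\alpha'}(T)$. Let $\epsilon=1$ if $P'=P$, and
$\epsilon=0$ otherwise. We evaluate (\ref{1.4}) at $\lambda=itu_\alpha$,
$\lambda'=it'u_\alpha$, with $\phi=\phi'\in V_X(P)$ and with $jT$ in place of
$T$. Note that $\theta_P(zu_\alpha)=\theta_{P'}(zu_{\alpha'})=z$. The two terms
with equal Weyl elements are given by the operator
$$\frac{e^{i(t-t')ja}-e^{-i(t-t')ja'}U(t')^{-1}U(t)}{i(t-t')},$$
and there are two mixed terms if $\epsilon=1$. Letting $t'\to t\ne0$ we obtain
$\omega^{jT}(\lambda,\lambda;\phi,\phi)=(\omega_j(t)\phi,\phi)$, where
$$\omega_j(t)=j(a+a')+iU(t)^{-1}U'(t)
+\epsilon\,\frac{e^{2itja}U(t)^{-1}-e^{-2itja}U(t)}{2it}.$$
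Define $\omega_0(t)$ by the same formula. These are self-adjoint operators on
$V_X(P)$. Since $U(t)$ is unitary and $|e^{iy}-1|\le|y|$, we have
$$\norm{\omega_j(t)-\omega_0(t)}\le j(3|a|+|a'|)\le4j\norm{T}.$$
In Lemma \ref{l3.2} we have $\sum c_j=1$ and $\sum|c_j|\le3^d$. So for every
unit vector $\phi\in V_X(P)$,
$$|(\omega_0(t)\phi,\phi)|\le3^d\Bigl(4(d+1)\norm{T}
+\sum_{j=1}^{d+1}\norm{\Lambda^{jT}E(\phi,itu_\alpha)}^2\Bigr).$$
Let $\cB$ be an orthonormal basis of $V_X(P)$. The operator norm of
$\phi\mapsto\Lambda^{jT}E(\phi,itu_\alpha)$ is at most its Hilbert--Schmidt
norm, so
$$\norm{\omega_0(t)}\le C+C\sum_{j=1}^{d+1}\sum_{\phi\in\cB}
\norm{\Lambda^{jT}E(\phi,itu_\alpha)}^2 .$$
Lemma \ref{l3.1} now gives $\int_{-X}^X\norm{\omega_0(t)}\,dt\le CX^N$.

If $\epsilon=0$, then $\norm{\omega_0}=\norm{U'}$ and we are done. If
$\epsilon=1$, then $\omega_0=A-Y/t$ in the notation of Lemma \ref{l4.1}. That
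lemma and part 1) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th0.1}]
It suffices to treat one quadruple $(M,L,P,s)$. Choose $K_f$ so that $f$ is
bi-invariant under it, and identify $i\af_L^*/i\af_G^*$ with $i(\af_L^G)^*$.
Apply Proposition \ref{p2.2} with $S=G$. For each tuple occurring there, the
functions $t_j=-i\langle\lambda,u_{\beta_j}\rangle$ are linear coordinates on
$i(\af_L^G)^*$, and $|t_j|\le\norm{\lambda}$. By Fubini's theorem and part 2)
of Proposition \ref{p0.2},
\begin{equation}\label{4.1}
\int_{\norm{\lambda}\le X}\norm{\mM_L(P,\lambda)}_X\,d\lambda
\le C\sum_{(\beta_1,\dots,\beta_m)}\prod_{j=1}^m
\int_{-X}^Xd_{\beta_j,X}(t)\,dt\le CX^N .
\end{equation}

For $j\ge1$ let $e_j$ be the orthogonal projection onto
$V_j(P)\ominus V_{j-1}(P)$. Note that $V_0(P)=0$. The $e_j$ preserve each
$\cA^2_{\chi,\pi}(P)$, and they commute with $\mM_L(P,\lambda)$ and with the
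unitary operator $M(P,s)$. Their sum is the projection onto the
$K_f$-invariants, which contain the image of $\rho(P,\lambda,f)$. On the image
of $e_j$ we have $\rho(P,\lambda,\Delta)\ge\frac12(j+\norm{\lambda}^2)$ by
(\ref{1.2}). Since
$\rho(P,\lambda,\Delta)^k\rho(P,\lambda,f)=\rho(P,\lambda,\Delta^k*f)$, it
follows that for every $k\ge0$
$$\norm{e_j\,\rho_{\chi,\pi}(P,\lambda,f)}
\le2^k\norm{\Delta^k*f}_{L^1}(j+\norm{\lambda}^2)^{-k}.$$
The operator on the left has rank at most
$\dim(V_j(P)\cap\cA^2_{\chi,\pi}(P))$, and these dimensions add up to
$\dim V_j(P)$. Therefore
\begin{multline*}
\sum_{\chi,\pi}\norm{\mM_L(P,\lambda)M(P,s)\rho_{\chi,\pi}(P,\lambda,f)}_1\\
\le2^k\norm{\Delta^k*f}_{L^1}\sum_{j\ge1}
\frac{\dim V_j(P)\;\norm{\mM_L(P,\lambda)|_{V_j(P)}}}
{(j+\norm{\lambda}^2)^{k}} .
\end{multline*}
Here the unbounded operator $\mM_L(P,\lambda)$ is understood as its closure.
Whenever the right side is finite, the operators on the left are everywhere
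defined and of trace class.

On the shell $l-1\le\norm{\lambda}<l$, where $l\ge1$ is an integer, we have
$j+\norm{\lambda}^2\ge(j+l)/2$. Integrate the $j$-th term over this shell,
using (\ref{4.1}) and part 1) of Proposition \ref{p0.2} with $X=j+l$. We obtain
\begin{multline*}
\sum_{\chi,\pi}\int_{i\af_L^*/i\af_G^*}
\norm{\mM_L(P,\lambda)M(P,s)\rho_{\chi,\pi}(P,\lambda,f)}_1\,d\lambda\\
\le4^kC\,\norm{\Delta^k*f}_{L^1}\sum_{j,l\ge1}(j+l)^{2N-k},
\end{multline*}
with $C$ and $N$ independent of $k$. The right side is finite for $k>2N+2$.
\end{proof}

\noindent{\bf Remark.}
The essential use of the hypothesis $G=\GL_n$ is (D), which keeps the roots of
$b$ in Lemma \ref{l3.2} away from $1$. For example, let $G=\GL_2$ and let
$\phi$ be constant. Then $\norm{\Lambda^{jT}\phi}^2=\norm{\phi}^2-c\,\zeta^j$
with $\zeta=e^{-\alpha(T)}$, and so
$$\norm{\phi}^2=
\frac{\norm{\Lambda^{2T}\phi}^2-\zeta\norm{\Lambda^T\phi}^2}{1-\zeta},$$
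whatever the size of $c$. A residue taken close to the imaginary axis would
make the denominator small. For this reason the argument, as it stands, does
not give the theorem of \cite{FLM} for arbitrary reductive groups.

\end{document}
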